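# The complete hierarchy of equations of motion for interacting magnetic vortices in samples of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We expand the Hamilton equations of the 2-d easy-plane ferromagnet in the ratio of core radius to sample size, for any number of non-planar vortices in a simply connected sample. The result is a closed Hamiltonian system for the mean vortex positions and the amplitudes of the standing spin waves. It contains no parameter of the vortex core. From it we obtain the coefficients on every level of the hierarchy of Mertens, Schnitzer and Bishop, and a drift force quadratic in the cycloid amplitudes. The mass is a position-dependent tensor. On a fixed level it is independent of the system size, but it grows logarithmically with the level. Without any fit, the theory reproduces the ten doublet splittings which these authors measured on disks to about 1.5% or better.

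## 1. Introduction

In the continuum limit the classical easy-plane Heisenberg ferromagnet is described by the in-plane angle $\phi$, its canonical momentum $m=S^z$, and the energy density

$$
\mathcal H=\frac12\Big[(1-m^2)(\nabla\phi)^2+\Big(\frac1{1-m^2}-\delta\Big)(\nabla m)^2+c^2m^2\Big]. \tag{1}
$$

Here $\delta$ is the exchange anisotropy and $c=2\sqrt\delta$ is the spin-wave velocity. A non-planar vortex has vorticity $q=\pm1$ and polarization $p=\pm1$. Its center $X$ is the point where $m=p$, and its core radius is $r_V=\sqrt{1-\delta}/c$. For plane vectors we write $v^\perp=\mathbf Ev=(-v_2,v_1)$ and $v\times v'=v^\perp\cdot v'$.

A vortex of rigid shape obeys Thiele's equation [1]

$$
\mathbf G\dot X=F,\qquad \mathbf G=-G\mathbf E,\qquad G=2\pi qp . \tag{2}
$$

The force $F=-\partial W/\partial X$ derives from the Coulomb energy $W$ of the vortices and their images. Simulations show cycloids around the solutions of (2), with frequencies that come in doublets. To describe them, Mertens, Schnitzer and Bishop (MSB) [2] introduced the hierarchy

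$$
\sum_{j=1}^{2K+1}\mathbf Q_jX^{(j)}=F,\qquad \mathbf Q_1=\mathbf G,\quad \mathbf Q_2=\mathbf M,\quad \mathbf Q_3=\mathbf A . \tag{3}
$$

For one vortex at the center of a disk of radius $L$ they estimated $A\propto L^2$ and $M\simeq(\pi/4\delta)\ln L$. Their simulations, however, gave a mass independent of $L$.

Ivanov, Schnitzer, Mertens and Wysin [3] then calculated $A$ and a constant $M$ for the centered vortex from magnon scattering, and the scattering theory was extended in [4]. Kovalev, Mertens and Schnitzer [5] obtained the cycloid frequencies and amplitudes of a single vortex from the conservation of energy and angular momentum. The doublet and the third-order equation were later studied for circular nanodots [6,7]. Other work treats core deformations [8] or represents the eliminated degrees of freedom by a memory kernel [9,10]. For the Gross–Pitaevskii equation, the wave correction to vortex motion has recently been treated rigorously [11].

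Three problems remain. The mass measured by MSB falls by almost one half as the orbit radius increases. It also changes from one level of (3) to the next. And, to our knowledge, the coefficients of (3) have not been derived from (1) for several vortices or for a non-circular sample.

We solve these problems by an expansion in $\varepsilon=1/(cL)\approx r_V/L$, where $L$ is the size of the sample. Let $u_n$ be real orthonormal modes of the sample without vortices, with $-\Delta u_n=k_n^2u_n$ and $k_n>0$. Put $\omega_n=ck_n$, and write $n'\sim n$ if $k_{n'}=k_n$. We find that the vortices $a=1,\dots,N$ move according to

$$
X_a=R_a+p_a\nabla\chi(R_a,t),\qquad \chi=\mathrm{Re}\sum_n w_n(t)\,e^{i\omega_nt}u_n(r), \tag{4}
$$

where the amplitudes $w_n$ and the mean positions $R_a$ obey

$$
\dot w_n=\frac1{2k_n^2}\sum_{n'\sim n}B_{nn'}w_{n'},\qquad B_{nn'}=\sum_aG_a\,\nabla u_n(R_a)\times\nabla u_{n'}(R_a), \tag{5}
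$$

$$
\mathbf G_a\dot R_a=-\frac{\partial (W+W_1)}{\partial R_a},\qquad W_1=-\frac i4\sum_{n\sim n'}\omega_n\,\bar w_nB_{nn'}w_{n'} . \tag{6}
$$

These equations apply over times of order $L^2$, in which the vortices cross the sample, and for cycloids as large as the core. The terms omitted from $X_a$ are of order $\varepsilon r_V$, up to logarithms. The derivation is a matched two-time expansion of the kind customary in vortex dynamics [12]. We do not prove a norm bound for its remainder.

Section 2 converts (4)–(6) into the hierarchy (3), and section 3 derives them from (1). Section 4 evaluates the coefficients for the disk and the square, and section 5 compares them with the data of MSB. Section 6 discusses the results. The appendix contains the exact identities used in the derivation.

## 2. All levels of the hierarchy

In this section and the next we measure lengths in units of $L$ and times in units of $L^2$. The only effect on (1) is that $c$ becomes $1/\varepsilon$.

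We collect the $N$ positions in one vector $X$, so that $\mathbf G$ is block diagonal, and put $\mathbf F'=\partial F/\partial X$. We work to first order in the amplitudes, where $W_1$ drops out. Equation (3) has $2N(2K+1)$ constants of integration. Of these, $2N$ belong to the mean positions, which leaves room for $2NK$ complex amplitudes. We therefore retain $2NK$ modes which (5) couples only among themselves.

Let $\mathbf g$ be the $2N\times2NK$ matrix whose column $n$ consists of the vectors $p_a\nabla u_n(R_a)$, and let $\boldsymbol\Omega=\mathrm{diag}(\omega_n)$. Then $\mathbf B=\mathbf g^T\mathbf G\mathbf g$. Equation (5) has the form $\dot w=\mathbf Cw$, where $\mathbf C$ is real and commutes with $\boldsymbol\Omega$. We define

$$
\mathbf h=\dot{\mathbf g}+\mathbf g\mathbf C ,
$$

with $\dot{\mathbf g}$ taken along the flow (2). Both $\mathbf g$ and $\mathbf h$ are then known functions of the positions. Differentiation of (4) gives, with relative error $\varepsilon^2$,

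$$
(X-R)^{(j)}=\mathrm{Re}\,\big[\mathbf g(i\boldsymbol\Omega)^j+j\,\mathbf h(i\boldsymbol\Omega)^{j-1}\big]e^{i\boldsymbol\Omega t}w . \tag{7}
$$

We insert this in (3), with $\mathbf Q_{2j}$ and $\mathbf Q_{2j+1}$ of order $\varepsilon^{2j}$. The slow part is (2), up to $O(\varepsilon^2)$. The oscillating part must vanish for every complex $w$, and its two leading orders are

$$
\sum_{j=1}^K\mathbf Q_{2j+1}\,\mathbf g(-\boldsymbol\Omega^2)^j=-\mathbf G\mathbf g, \tag{8a}
$$

$$
\sum_{j=1}^K\mathbf Q_{2j}\,\mathbf g(-\boldsymbol\Omega^2)^j=\mathbf F'\mathbf g-\sum_{j=0}^K(2j+1)\,\mathbf Q_{2j+1}\,\mathbf h(-\boldsymbol\Omega^2)^j . \tag{8b}
$$

Both linear systems have the same square matrix, with block rows $\mathbf g(-\boldsymbol\Omega^2)^j$. Wherever it is invertible, (8a) fixes all odd coefficients and (8b) all even ones. Where it is singular, one must use (4)–(6), which remain regular.

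The equation obtained in this way has no extra frequencies. Invertibility implies that the columns of $\mathbf g$ within each multiplet are independent. By (8a), the polynomial $\det\sum_{j=0}^K\mathbf Q_{2j+1}y^j$ therefore has the $2NK$ roots $y=-\omega_n^2$, counted with multiplicity. It is nonzero at $y=0$ and has degree at most $2NK$, so these are all its roots. Only odd coefficients enter this count. An even level thus accommodates no more of the modes $u_n$ than the odd level below it, which is the truncation rule of MSB.

For a fixed shape and fixed relative positions, (8) gives in the original units

$$
\mathbf Q_{2j+1}\propto L^{2j}/c^{2j},\qquad \mathbf Q_{2j}\propto L^{2j-2}/c^{2j}. \tag{9}
$$

No factor $\ln L$ occurs on any level.

The solution is explicit if the retained modes form $K$ multiplets $s=1,\dots,K$, each with $2N$ members and an invertible block $\mathbf g_s$. With $\Pi(\lambda)=\prod_s(1+\lambda^2/\omega_s^2)$,

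$$
\sum_j\mathbf Q_j\lambda^j=\mathbf F'+\Pi(\lambda)\Big[\mathbf G\lambda-\mathbf F'-\sum_{s=1}^K\frac{2\lambda^2}{\omega_s^2+\lambda^2}\,\mathbf G\mathbf h_s\mathbf g_s^{-1}\Big]. \tag{10}
$$

To verify this, set $\lambda=i\omega_s$ and let $\Pi_s$ be the product without its factor $s$. The odd part of (10) vanishes there, which is (8a), and its derivative is $-2\Pi_s\mathbf G$. The even part equals $\mathbf F'+2\Pi_s\mathbf G\mathbf h_s\mathbf g_s^{-1}$, which is (8b). In particular,

$$
\mathbf A=\mathbf G\sum_{s=1}^K\frac1{\omega_s^2},\qquad 
\mathbf M=-\sum_{s=1}^K\frac{\mathbf F'+2\mathbf G\mathbf h_s\mathbf g_s^{-1}}{\omega_s^2}. \tag{11}
$$

Each retained multiplet adds its own term to the mass.

## 3. Hamilton equations for $N$ vortices in a finite sample

The equations of motion that follow from (1) are

$$
\dot\phi=m\big[\varepsilon^{-2}-(\nabla\phi)^2\big]-\Big(\frac1{1-m^2}-\delta\Big)\Delta m-\frac{m(\nabla m)^2}{(1-m^2)^2},
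\qquad \dot m=\nabla\cdot\big[(1-m^2)\nabla\phi\big]. \tag{12}
$$

We first take free boundaries, so that the $u_n$ are Neumann modes. Let $\Gamma(r,X)\simeq\ln|r-X|$ be the Green function that vanishes on the boundary. The static phase $\Phi(r;X)$ and the static forces are given by

$$
\nabla\Phi=\sum_aq_a[\nabla\Gamma(r,X_a)]^\perp,\qquad F_a=-2\pi q_a[\nabla\Phi_a(X_a)]^\perp . \tag{13}
$$

Here $\Phi_a=\Phi-q_a\theta_a$, and $\theta_a$ is the polar angle about $X_a$.

We introduce the fast time $\tau=t/\varepsilon$ and denote the average over it by $\langle\cdot\rangle$. The vortices are to stay at distances of order one from each other and from the boundary. In each core, as a function of $(r-X_a)/\varepsilon$, the spin field is a rotated static vortex plus corrections of order $\varepsilon$. For the positions and the fields outside the cores we put

$$
X_a=R_a(t)+\varepsilon\xi_a+\dots,\qquad 
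\phi=\Phi(r;X)+\psi_0+\varepsilon\psi_1+\dots,\qquad 
m=\varepsilon\mu_0+\varepsilon^2\mu_1+\dots, \tag{14}
$$

with $R_a=\langle X_a\rangle$. All coefficients must be bounded in $\tau$, and $\psi_0$ is to contain finitely many modes. The spin waves may carry an energy of order one, comparable to $W$.

The cores are matched to the outer fields by two exact balance laws. Let $D$ be a disk of fixed radius $\rho$ that moves with $X_a$, let $\hat n$ be its outer normal, and put $D_t=\partial_t+\dot X_a\cdot\nabla$. With the stress tensor $\mathbf T$ of the appendix and $P=\int_Dm\nabla\phi$,

$$
\frac d{dt}\int_Dm=\oint\big[(1-m^2)\nabla\phi+m\dot X_a\big]\cdot\hat n\,dl, \tag{15a}
$$

$$
\Big(G_a-\oint m\,d\phi\Big)\dot X_a^\perp=\oint(\mathbf T+mD_t\phi)\,\hat n\,dl-\dot P. \tag{15b}
$$

We expand these in $\varepsilon$ and let $\rho\to0$ in each order. The two area integrals are

$$
\begin{aligned}
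\int_Dm&=\varepsilon\int_D\mu_0+\varepsilon^2\Big(\int_D\mu_1+\text{const}\Big)+O(\varepsilon^3\ln\varepsilon),\\
P&=\varepsilon\int_D\mu_0\nabla(\Phi+\psi_0)+O(\varepsilon^2\ln\varepsilon).
\end{aligned}\tag{16}
$$

The constant is the magnetization of the static core. By rotational symmetry, the static core does not contribute to $P$.

Neither $\psi_0$ nor $\psi_1$ has a point source at a vortex. A multipole $\varepsilon^j|r-X_a|^{-l}$ with $j\le1\le l$ would change the core at leading order. A logarithm would leave a finite flux on the right of (15a) as $\rho\to0$, whereas by (16) the left side vanishes in this limit through order $\varepsilon$.

The contour integrals in (15b) are evaluated in the appendix. They give

$$
\big[p_a-\varepsilon\mu_0(X_a)\big]\dot X_a=\nabla\Phi_a(X_a)+\nabla\psi_0(X_a)+\varepsilon\,\overline{\nabla\psi_1}+\frac{\dot P^\perp}{2\pi q_a}, \tag{17}
$$

where the bar is the mean over the circle. The omitted terms are of order $\varepsilon^2$ or vanish with $\rho$.

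Outside the cores we write $m=\varepsilon\mu$, and (12) becomes

$$
\varepsilon\dot\phi=\mu+O(\varepsilon^2),\qquad \varepsilon\dot\mu=\Delta\phi+O(\varepsilon^2). \tag{18}
$$

No nonlinear term appears in order $\varepsilon$, even for waves of finite amplitude.

In order $\varepsilon^0$, (18) is the free wave equation. Apart from a uniform phase, which drops out below, its solution is

$$
\psi_0=\partial_\tau\chi_0,\qquad \mu_0=\Delta\chi_0,\qquad \chi_0=\mathrm{Re}\sum_n\hat w_n(t)e^{ik_n\tau}u_n .
$$

By (16), the contribution of $\dot P$ to this order vanishes with $\rho$. The slow and fast parts of (17) therefore give

$$
\dot R_a=p_a\nabla\Phi_a(R_a)+O(\varepsilon),\qquad \xi_a=p_a\nabla\chi_0(R_a). \tag{19}
$$

This is Thiele's equation together with (4), where $\chi=\varepsilon\chi_0$ and $w_n=\varepsilon\hat w_n$. For a single vortex, the underlying relation between velocity and local phase gradient is known [3,13].

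In order $\varepsilon$, (18) reads

$$
\partial_\tau\psi_1+\partial_t\psi_0+\sum_a(\dot R_a+\partial_\tau\xi_a)\cdot\frac{\partial\Phi}{\partial X_a}=\mu_1,\qquad \partial_\tau\mu_1+\partial_t\mu_0=\Delta\psi_1 .
$$

Elimination of $\mu_1$ gives

$$
(\partial_\tau^2-\Delta)\psi_1=-2\,\partial_t\partial_\tau^2\chi_0-\sum_a\partial_\tau^2\xi_a\cdot\frac{\partial\Phi}{\partial X_a}. \tag{20}
$$

The source has only $1/r$ singularities. Hence $\psi_1$ is bounded and its gradient is at most logarithmic. To project on the modes we use the identity, also derived in the appendix,

$$
\int u_n\;v\cdot\frac{\partial\Phi}{\partial X_a}\,d^2r=\frac{2\pi q_a}{k_n^2}\,v\times\nabla u_n(X_a). \tag{21}
$$

The source of (20) contains finitely many frequencies, and the spectrum is discrete. A bounded solution therefore exists exactly when, for each $n$, the projection on $u_n$ has no term $e^{ik_n\tau}$. With (19) and (21) this condition is

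$$
2k_n^2\,\frac{d\hat w_n}{dt}+\sum_a2\pi q_ap_a\sum_{n'\sim n}\hat w_{n'}\,\nabla u_{n'}(R_a)\times\nabla u_n(R_a)=0 ,
$$

which is (5).

The correction of order $\varepsilon$ to $\dot R_a$ is also needed, because it accumulates to a displacement as large as the cycloids. We find it by averaging (17). Three contributions drop out:

- The average of (20) is $\Delta\langle\psi_1\rangle=0$, so $\langle\nabla\psi_1\rangle=0$.
- We have $\langle\dot P\rangle=\partial_t\langle P\rangle$, and by (16) its term of order $\varepsilon$ vanishes with $\rho$.
- The correction to $\nabla\Phi_a$ is linear in the $\xi_b$ and has zero mean.

Since $\langle\mu_0\rangle=0$, what remains is

$$
p_a\dot R_a=\nabla\Phi_a(R_a)+\varepsilon\big\langle(\xi_a\cdot\nabla)\nabla\psi_0+\mu_0\,\partial_\tau\xi_a\big\rangle . \tag{22}
$$

By (19), component $i$ of the average equals $p_a\partial_j\langle\partial_j\chi_0\,\partial_i\partial_\tau\chi_0\rangle$. The tensor in these brackets is antisymmetric, because its symmetric part is the average of a $\tau$-derivative. Therefore

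$$
\dot R_a=p_a\nabla\Phi_a+\frac12\big[\nabla\langle\nabla\chi\times\nabla\dot\chi\rangle\big]^\perp\qquad\text{at }r=R_a . \tag{23}
$$

Inserting (4) gives $-\frac12\sum_aG_a\langle\nabla\chi\times\nabla\dot\chi\rangle(R_a)=W_1$. Thus (23) is (6).

Equations (5) and (6) came from two independent conditions. Nevertheless (5) can be written as

$$
\dot w_n=\frac{2i}{k_n^2\omega_n}\frac{\partial W_1}{\partial\bar w_n},
$$

with the same $W_1$. This is Hamilton's equation for a wave of action $\frac12k_n^2\omega_n|w_n|^2$, which is indeed its energy divided by $\omega_n$. The agreement checks both signs and coefficients. It also shows that $W+W_1$ is conserved. Since $\mathbf B$ is real and antisymmetric, the action of each multiplet is conserved as well.

The boundary entered only through $\Phi$, and through the fact that $u_n$, $\psi_0$, $\psi_1$ and $\partial\Phi/\partial X_a$ satisfy the same homogeneous condition. With the appropriate $W$ and $u_n$, (4)–(6) therefore hold for fixed and antiperiodic boundaries too.

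## 4. Mass, gyrotensor and trajectories on the disk and the square

We return to the original units. One vortex on a free disk has polar coordinates $R$ and $\varphi=\omega_0t$, with $\omega_0=qp/(L^2-R^2)$. The degenerate modes are

$$
u_{1,2}=\mathcal N J_\ell(kr)\,(\cos\ell\vartheta,\ \sin\ell\vartheta),\qquad 
\mathcal N^{-2}=\frac\pi2L^2\Big(1-\frac{\ell^2}{z^2}\Big)J_\ell(z)^2,
$$

where $\ell\ge1$, $z=kL$ and $J_\ell'(z)=0$. With $x=kR$,

$$
\mathbf g=p\,\mathcal NkJ_\ell'(x)\;e^{\varphi\mathbf E}\,\mathrm{diag}(1,\kappa)\,e^{-\ell\varphi\mathbf E},\qquad \kappa=\frac{\ell J_\ell(x)}{xJ_\ell'(x)} . \tag{24}
$$

Equation (5) becomes $\dot w=-\beta\mathbf Ew$, with

$$
\beta=\frac{G\det\mathbf g}{2k^2}=\frac{qp}{L^2}\;\frac{2\ell J_\ell(x)J_\ell'(x)}{x\,(1-\ell^2/z^2)\,J_\ell(z)^2}. \tag{25}
$$

The vortex thus makes the standing wave precess. In the frame that turns with the vortex, the displacement (4) is a sum of two ellipses. Their ratios of azimuthal to radial amplitude are $\pm\kappa$, and their frequencies are

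$$
\omega_{1,2}=ck\mp\tfrac12\Delta\omega,\qquad \Delta\omega=2(\beta+\ell\omega_0). \tag{26}
$$

In the same frame $\mathbf F'=G\,\mathrm{diag}(\omega_0+R\omega_0',\,\omega_0)$, where $\omega_0'=d\omega_0/dR$. From (24),

$$
\mathbf G\mathbf h\mathbf g^{-1}=G\big[\omega_0-\tfrac12\Delta\omega\,\mathrm{diag}(\kappa,1/\kappa)\big].
$$

By (11), the doublet contributes $A=G/(ck)^2$ to $\mathbf A=-A\mathbf E$, and it contributes the mass tensor

$$
M_{rr}=A\,(\kappa\,\Delta\omega-3\omega_0-R\omega_0'),\qquad M_{\varphi\varphi}=A\,(\Delta\omega/\kappa-3\omega_0). \tag{27}
$$

The third-order equation belongs to the lowest doublet, $\ell=1$ and $z=1.8412$. Its matrix $\mathbf g$ is invertible for every $R<L$. At $R=0$ and $\delta=0.1$ we obtain $A=4.634\,L^2$ and $M=14.8$, which agree with [3] to within 0.3%.

The drift (23) is azimuthal, because $\langle\nabla\chi\times\nabla\dot\chi\rangle$ depends on position only through a factor $\beta(r)$. Let $\alpha_{1,2}$ be the radial amplitudes of the two ellipses. At the vortex this average equals $ck\,\kappa(\alpha_1^2-\alpha_2^2)$, so the orbital frequency is shifted by

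$$
\delta\omega_0=\frac{ck\,\kappa}{2R}\,(\alpha_1^2-\alpha_2^2)\,\frac{d\ln|\beta|}{dR}. \tag{28}
$$

For the lowest doublet and $R\ll L$ this is $-\frac12ck^3(\alpha_1^2-\alpha_2^2)$.

For several vortices the contributions to $\mathbf B$ add. Two vortices with $G_1=-G_2$ at equal radii cause no precession. Two vortices with $G_1=G_2$ at $R_2=-R_1$ rotate rigidly, and

$$
\Delta\omega=2(2\beta+\ell\omega_0),\qquad \omega_0=p_1\Big[\frac{q_2}{2R^2}+\frac{q_1}{L^2-R^2}-\frac{q_2}{L^2+R^2}\Big]. \tag{29}
$$

By (4), a motion with $X_2=-X_1$ contains only modes with $(-1)^\ell=p_1p_2$. The lowest doublet is therefore allowed for a rotating vortex–antivortex pair and forbidden for a rotating vortex–vortex pair. This is consistent with the simulations, which show cycloids only in the first case [2,13].

Next we take a $2L\times2L$ square with antiperiodic boundaries and one vortex with $qp=1$. The system is translation invariant, so $F=0$. The wave vectors are $\frac\pi{2L}(n_1,n_2)$ with $n_1,n_2$ odd. A multiplet of $d$ such vectors has $\mathbf g\mathbf g^T=dk^2/(8L^2)$ times the unit matrix. Hence

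$$
\mathbf h=\frac{\mathbf g\mathbf g^T\mathbf G\mathbf g}{2k^2}=-\beta\mathbf E\mathbf g,\qquad \Delta\omega=2\beta=\frac{\pi d}{4L^2}. \tag{30}
$$

The $d-2$ modes in the kernel of $\mathbf g$ decouple, so each multiplet appears in the trajectory as one doublet. Its splitting is $\pi$ times the degeneracy divided by the area, for every anisotropy.

We can now follow the mass up the hierarchy. Keeping the $K$ lowest doublets that couple to the vortex, (11) gives

$$
M_{\rm square}=\frac2{c^2}\sum_{k\le k_K}\frac1{n_1^2+n_2^2},\qquad 
M_{\rm disk}(R=0)=\frac{2\pi}{c^2}\sum_{s=1}^K\frac1{z_s^2}\Big[\frac1{(1-z_s^{-2})J_1(z_s)^2}-1\Big], \tag{31}
$$

where $J_1'(z_s)=0$. In the first sum the odd lattice points have density $1/4$. In the second, $z_s=\pi s+O(1)$ and $J_1(z_s)^2\simeq2/(\pi z_s)$, so the summand is $1/(2s)+O(s^{-2})$. Both cases yield

$$
M=\frac\pi{4\delta}\ln(k_KL)+O(1). \tag{32}
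$$

The cutoff in the logarithm is the largest retained wave number. On a fixed level $k_K\propto1/L$, and the mass does not depend on $L$. At the limit of validity of the expansion, $k_K\sim1/r_V$, (32) becomes the logarithmic mass of MSB, with the same prefactor. Their calculated and measured masses thus belong to opposite ends of the hierarchy.

## 5. Comparison with published simulations

All simulation data below are taken from [2], where $qp=1$. We use $\delta=0.1$, the value reported for the disk runs in [3,13]. The predicted splittings and axis ratios do not depend on $\delta$.

MSB fitted a scalar mass to the two frequencies, using axis ratios $\pm1$. To leading order their procedure gives $M_{\rm fit}=A(\Delta\omega-3\omega_0)$. Put $\eta=R/L$, $x=1.8412\,\eta$ and

$$
b=\frac{4J_1(x)J_1'(x)}x=1-\frac{x^2}2+\frac{5x^4}{64}-\frac{7x^6}{1152}+\dots
$$

Then (25) and (26) predict

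$$
L^2\Delta\omega=4.1895\,b+\frac2{1-\eta^2},\qquad M_{\rm fit}=4.634\Big(4.1895\,b-\frac1{1-\eta^2}\Big). \tag{33}
$$

**Table 1.** One vortex on a free disk. The measured $\kappa$ is the geometric mean of the magnitudes of the two published ratios.

| $L$ | $R$ | $L^2\Delta\omega$, theory | measured | $M_{\rm fit}$, theory | measured | $\kappa$, theory | measured |
|---|---|---|---|---|---|---|---|
| 24 | 4.03 | 6.05 | 6.02 | 13.7 | 13.7 | 1.02 | 1.03 |
| 24 | 6.02 | 5.89 | 5.87 | 12.5 | 12.5 | 1.06 | 1.07 |
| 24 | 8.02 | 5.69 | 5.69 | 10.7 | 10.8 | 1.11 | 1.12 |
| 36 | 5.80 | 6.06 | 6.07 | 13.8 | 13.9 | 1.02 | 1.01 |
| 36 | 8.28 | 5.94 | 5.90 | 12.8 | 12.9 | 1.05 | 1.05 |
| 36 | 9.87 | 5.84 | 5.81 | 12.0 | 12.0 | 1.07 | 1.09 |
| 36 | 12.25 | 5.68 | 5.68 | 10.6 | 10.7 | 1.11 | 1.09 |
| 72 | 16.11 | 5.95 | 5.96 | 12.9 | 13.0 | 1.04 | – |
| 72 | 24.20 | 5.69 | 5.65 | 10.7 | 10.7 | 1.11 | 1.17 |
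| 72 | 31.95 | 5.42 | 5.34 | 7.8 | 7.4 | 1.21 | 1.30 |

Nine splittings agree to 0.7%. The last differs by 1.5%, and the published digits determine it only to 1%. With $\beta$ held at its central value, the prediction for that row would be 6.68. The fall of the mass with the orbit radius is reproduced, and (33) predicts that $M_{\rm fit}$ changes sign near $\eta=0.66$. The axis ratios agree to 2% for $L=24$ and 36. For $L=72$ they differ by 5–7%, and in those runs the published phase shifts also depart from $\pm\pi/2$.

On the square the two lowest multiplets have $d=4$ and $d=8$. Equations (10) and (30) give Table 2.

**Table 2.** One vortex on the antiperiodic square.

| quantity | theory | $L=25$ | $L=10$ |
|---|---|---|---|
| $L^2\Delta\omega$, first doublet | $\pi=3.14$ | 3.14 | 3.20 |
| $L^2\Delta\omega$, second doublet | $2\pi=6.28$ | 6.11 | 6.13 |
| $M$, level 3 | $1/\delta=10$ | 9.79 | 8.62 |
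| $A/L^2$, level 3 | 3.18 | 3.12 | 2.69 |
| $M$, level 5 | $7/(5\delta)=14$ | 13.42 | 10.98 |
| $A/L^2$, level 5 | 3.82 | 3.68 | 3.04 |
| $Q_4/L^2$, level 5 | 3.04 | 2.70 | 1.53 |
| $Q_5/L^4$, level 5 | 0.323 | 0.287 | 0.165 |

All four splittings agree to 3%, and the coefficients approach the predictions as $L$ grows. Their remaining deviations have the size expected from the magnon dispersion $\omega^2=c^2k^2(1+k^2r_V^2)$, an effect of relative order $\varepsilon^2$. For the two doublets the bracket is 1.02 and 1.09 at $L=25$, and 1.11 and 1.56 at $L=10$.

## 6. Discussion

The hierarchy (3) results from eliminating finitely many standing waves from (4)–(6). It differs from a Taylor expansion of the force in time derivatives. To see this, take a vortex with $qp=1$ near the center of the disk, with $X_1+iX_2\propto e^{i\nu t}$. Equation (10) gives $\Pi(i\nu)f(\nu)=0$, where

$$
f(\nu)=\nu-\omega_0-\sum_{s=1}^K\frac{2\beta_s\nu^2}{\omega_s^2-\nu^2},\qquad\beta_s>0 . \tag{34}
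$$

The sum is the reaction of the retained waves to a prescribed motion. Indeed, by (18) and (21) this motion induces the phase amplitude $2\pi q\nu^2\,X\times\nabla u_n/[k_n^2(\omega_n^2-\nu^2)]$ in mode $n$.

Every Taylor polynomial of $f$ of degree two or more is strictly concave, and so has at most two real zeros. No truncation of that series can contain both the orbital frequency and a doublet. The term $A\propto L^2$ comes from the factor $\Pi$, that is, from the poles of $f$.

The theory makes further predictions that simulations can test. One is the two-vortex spectrum (29). Another is the shift (28), whose sign depends on which cycloid is stronger. A third concerns samples without degenerate modes, where $W_1=0$ and the $w_n$ are constant. There each mode moves a vortex back and forth along $\nabla u_n$, and its frequency has no shift of order $L^{-2}$.

Planar vortices, damping, lattice pinning and dipolar fields are outside the present treatment. The expansion also fails when a vortex comes within a few core radii of another vortex or of the boundary.

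## Appendix

Equation (15a) is the second equation of (12), integrated over the moving disk. For (15b) we define

$$
T_{ij}=\frac{\partial\mathcal H}{\partial(\partial_j\phi)}\partial_i\phi+\frac{\partial\mathcal H}{\partial(\partial_jm)}\partial_im-\delta_{ij}\mathcal H .
$$

The Hamilton equations give $\partial_jT_{ij}=\dot m\,\partial_i\phi-\dot\phi\,\partial_im$. Away from the center this can be written as

$$
\nabla\cdot\mathbf T=D_t(m\nabla\phi)-\nabla(mD_t\phi)+(\nabla\phi\times\nabla m)\,\dot X_a^\perp .
$$

We integrate over $D$ with a small hole at $X_a$. Both $\mathbf T$ and $D_t\phi$ are bounded there, so their contributions from the hole vanish. Since $m(X_a)=p_a$, Stokes' theorem gives $\int_D\nabla\phi\times\nabla m=G_a-\oint m\,d\phi$. This proves (15b).

To obtain (17), write $\phi=q_a\theta_a+\sigma$ on the circle, with $\sigma=\Phi_a+\psi_0+\varepsilon\psi_1+\dots$. There

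$$
T_{ij}=\partial_i\phi\,\partial_j\phi-\tfrac12\delta_{ij}\big[(\nabla\phi)^2+m^2/\varepsilon^2\big]+O(\varepsilon^2).
$$

Also $D_t\phi=D_t\sigma$, and $D_t\sigma-m/\varepsilon^2=O(1)$ by (18). Completing the square gives

$$
mD_t\phi-\frac{m^2}{2\varepsilon^2}=\frac12(\varepsilon D_t\sigma)^2+O(\varepsilon^2).
$$

The terms quadratic in $\nabla\theta_a$ integrate to zero. Up to $O(\varepsilon^2)$ we are left with

$$
\oint(\mathbf T+mD_t\phi)\hat n\,dl=2\pi q_a\overline{\nabla\sigma}^{\,\perp}+\oint\Big[(\hat n\cdot\nabla\sigma)\nabla\sigma-\tfrac12(\nabla\sigma)^2\hat n+\tfrac12(\varepsilon D_t\sigma)^2\hat n\Big]dl .
$$

Through order $\varepsilon$ the last integrand grows at most like $\ln\rho$, so its integral vanishes as $\rho\to0$. In the same limit $\oint m\,d\phi=2\pi q_a\varepsilon\mu_0(X_a)$. Inserting both results in (15b) gives (17).

Finally we derive (21). The function $\zeta=v\cdot\partial\Phi/\partial X_a$ is single valued, is harmonic away from $X_a$, and satisfies the boundary condition of the modes. Near the vortex,

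$$
\zeta\simeq-q_av\cdot\nabla\theta_a=q_av^\perp\cdot\nabla\ln|r-X_a| .
$$

Hence $\Delta\zeta=2\pi q_av^\perp\cdot\nabla\delta(r-X_a)$. Green's identity gives $-k_n^2\int u_n\zeta=\int u_n\Delta\zeta=-2\pi q_av^\perp\cdot\nabla u_n(X_a)$, which is (21).
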